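\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.77},marginratio={1:1}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\hP}{\hat{\mathrm P}}
\newcommand{\hE}{\hat{\mathrm E}}
\newcommand{\htau}{\hat\tau}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hK}{\hat K}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hu}{\hat u}
\newcommand{\hU}{\hat U}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\go}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
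\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Harris criterion for pinning on a renewal set]{A short proof of the Harris criterion for the pinning model with disorder given by a renewal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a renewal sequence with loop exponent $\ga$, pinned on an independent renewal set with loop exponent $\ha>1$. Cheliotis, Chino and Poisat proved a smoothing inequality with exponent $2\wedge\ha$ for this model, as well as irrelevance of weak disorder when $\ha>2$ and $\ga<1/2$. We give short proofs of both theorems. Smoothing follows from sprinkling on conditionally independent sites of the environment and from convexity. Irrelevance follows from a counting identity for the correlations and from Khas'minskii's lemma. The arguments do not involve the decay rate of the correlations, so they give more: for every $\ha>1$, the transition is at least quadratic, and weak disorder is irrelevant if $\ga<1/2$. In particular, the conjectured relevance threshold $1-1/\ha$ for $\ha\in(1,2)$ is incorrect.
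\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of~\cite{CCP}, the Harris criterion for a pinning model whose environment is a renewal set. We recall the model and what is known about it, and then describe our approach. Background on pinning models can be found in~\cite{Gi07,Gi11}. Throughout, $\bbN=\{1,2,\dots\}$, $\bbN_0=\bbN\cup\{0\}$, and $c,C$ are positive constants that may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

\subsection{General set-up}

Let $\tau=(\tau_j)_{j\in\bbN_0}$ and $\htau=(\htau_j)_{j\in\bbN_0}$ be independent recurrent renewal sequences started at $0$, with laws $\bP$ and $\hP$. We identify them with subsets of $\bbN_0$ and put $\gd_x=\ind_{\{x\in\tau\}}$ and $\go_x=\ind_{\{x\in\htau\}}$. The polymer $\tau$ satisfies
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)\sim c_K\,n^{-(1+\ga)},\qquad \ga>0,\ c_K>0,
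\end{equation}
and we fix $n_0$ such that $K(n)>0$ for $n\ge n_0$. For $\gb\ge0$, $h\in\mathbb R$ and $n\ge n_0$, the polymer measure and the partition function are
\begin{equation}
\frac{\mathrm d\bP_{n,\gb,h}}{\mathrm d\bP}=\frac{e^{\sum_{x=1}^n(h+\gb\go_x)\gd_x}\,\gd_n}{Z_{n,\gb,h}},
\qquad
Z_{n,\gb,h}=\bE\Big[e^{\sum_{x=1}^n(h+\gb\go_x)\gd_x}\,\gd_n\Big].
\end{equation}
The second formula defines $Z_{n,\gb,h}$ for all $n\in\bbN_0$. The quenched and annealed free energies are
\begin{equation}
F(\gb,h)=\lim_{n\to\infty}\frac1n\log Z_{n,\gb,h},\qquad
F^a(\gb,h)=\limsup_{n\to\infty}\frac1n\log\hE Z_{n,\gb,h}.
\end{equation}
The first limit exists and is non-random, see Section~\ref{sec:exist}. The second is also a limit, but this will not be needed.

\subsubsection{Disorder relevance}
Set $h_c(\gb)=\inf\{h\colon F(\gb,h)>0\}$ and define $h_c^a(\gb)$ from $F^a$ in the same way. Jensen's inequality gives $F\le F^a$, hence $h_c^a\le h_c$. Disorder is called irrelevant when the two free energies have the same critical point and vanish there with the same exponent, and relevant otherwise.

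\subsubsection{The Harris criterion}
For i.i.d.\ disorder, the criterion of Harris~\cite{H74} puts the boundary between the two regimes at $\ga=1/2$. Relevance for $\ga>1/2$ follows from the quadratic smoothing inequality of Giacomin and Toninelli~\cite{GT06}, which was extended in~\cite{CdH13,GZ25}. Irrelevance for $\ga<1/2$ and small $\gb$ was proved in~\cite{A08,T08,L10}. For heavy-tailed i.i.d.\ weights the boundary moves~\cite{LS17}.

\subsubsection{Correlated disorder: state of the art}
Much of the literature treats Gaussian environments, see~\cite{B13} and, more recently, \cite{GLZ26,SWW26}. The present model is due to Cheliotis, Chino and Poisat~\cite{CCP}, who take
\begin{equation}\label{eq:power}
\hK(n):=\hP(\htau_1=n)=c_{\hK}\,n^{-(1+\ha)},\qquad n\in\bbN.
\end{equation}
For $\ha>1$ the correlations of $\go$ decay like $n^{1-\ha}$. Their main result has two parts (we use the numbering of the September 2017 arXiv version).
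\begin{itemize}
\item \cite[Theorem 2.8]{CCP}: if $\ha>1$ and $\gb>0$, then
$F(\gb,h_c(\gb)+t)\le Ct^{2\wedge\ha}(1+|\log t|\ind_{\{\ha=2\}})$ for $0<t\le1$.
\item \cite[Theorem 2.9]{CCP}: if $\ha>2$, $\ga<1/2$ and $\gb$ is small, then $h_c(\gb)=h_c^a(\gb)$ and the quenched critical exponent is $1/\ga$.
\end{itemize}
We know of no other proof of either statement.

\subsection{Scope of the paper}

In place of \eqref{eq:power}, we assume from now on that
\begin{equation}\label{eq:H}
\hmu:=\hE\htau_1<\infty,\qquad 0<\hK(n+1)\le M\hK(n)\quad\text{for all }n\in\bbN,
\end{equation}
for some constant $M$. This covers \eqref{eq:power} for every $\ha>1$. It also covers every positive $\hK$ with $\hK(n)\sim c_{\hK}n^{-(1+\ha)}$ and $\ha>1$.

\subsection{Summary of the results}

Under \eqref{eq:H}, we prove a quadratic smoothing inequality for all $\ga>0$ and $\gb>0$, and irrelevance for $\ga<1/2$ and small $\gb$. These statements contain the two theorems above. No result of~\cite{CCP} is used. We rely on Kingman's subadditive ergodic theorem and on the classical facts stated in the appendix.

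\subsection{Outline}

Section~\ref{sec:results} contains the statements and a comparison with earlier proofs. The annealed model is solved in Section~\ref{sec:ann}. The two theorems are proved, independently of each other, in Section~\ref{sec:que}.

\section{Results}\label{sec:results}

We use the notation
\begin{equation}
z=e^\gb-1,\qquad \hu(n)=\hP(n\in\htau),\qquad
u_h(n)=Z_{n,0,h}=\sum_{j\ge0}e^{hj}\,\bP(\tau_j=n).
\end{equation}
By \eqref{eq:H} and the Renewal Theorem, $a:=\inf_n\hu(n)$ is positive.

\subsection{Results on the annealed model}

The annealed critical point and exponent were found in~\cite[Propositions 2.2 and 2.6]{CCP}. We reprove the part that we need.

\begin{proposition}\label{pr:ann}
Let $\gb>0$. Then $h_c^a=h_c^a(\gb)$ belongs to $[-\gb,0)$, and
\begin{equation}\label{eq:Q}
Q(n):=z\,u_{h_c^a}(n)\,\hu(n),\qquad n\in\bbN,
\end{equation}
is a probability distribution. Moreover,
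\begin{equation}
\lim_{\gep\searrow0}\frac{\log F^a(\gb,h_c^a+\gep)}{\log\gep}=1\vee\frac1\ga .
\end{equation}
\end{proposition}

\subsection{Results on the quenched model}

\begin{theorem}[Smoothing]\label{thm:smooth}
For every $\gb>0$ there is a constant $C=C(\gb)$ such that
\begin{equation}
F(\gb,h_c(\gb)+t)\le C\,t^2,\qquad 0\le t\le1.
\end{equation}
\end{theorem}

If $\ga>1/2$, the annealed exponent is smaller than $2$. Disorder is then relevant for every $\gb>0$, in the sense of critical exponents.

\begin{theorem}[Irrelevance]\label{thm:irr}
Let $\ga<1/2$. For all sufficiently small $\gb>0$ we have $h_c(\gb)=h_c^a(\gb)$ and
\begin{equation}
\lim_{\gep\searrow0}\frac{\log F(\gb,h_c^a(\gb)+\gep)}{\log\gep}=\frac1\ga .
\end{equation}
\end{theorem}

\subsection{Discussion}

\leavevmode\par\smallskip
\noindent{\bf 1.} The proof of smoothing in~\cite{CCP} tilts the whole law of $\htau$. It needs Tauberian asymptotics for the entropy of the tilt, log-convexity of $\hK$, the FKG inequality, a differential inequality in the style of~\cite{CdH13}, and a renewal theorem that is uniform in the tilt. We modify only sites whose two neighbours lie in $\htau$. Along one parity class these sites carry conditionally i.i.d.\ Bernoulli variables, so the entropy is explicit, and one tangent-plane inequality measures the gain. None of the five ingredients remains. We keep the rare-stretch strategy of~\cite{GT06}, in Lemma~\ref{lem:frac}. Extracting Bernoulli variables by conditioning is a known device (see e.g.~\cite{AGKW09}), as is comparing probabilities by local modifications~\cite{AG91}.

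\smallskip
\noindent{\bf 2.} For irrelevance we take from~\cite{CCP} the expansion in powers of $z$ and the idea of bounding the ratio in \eqref{eq:dec}. There, the ratio is controlled by a recursively defined sequence of gaps and by the rate in the Renewal Theorem. The resulting bound is integrated using auxiliary Bernoulli variables, stochastic domination, an infinite H\"older inequality and a continuity argument at $\gb=0$. Here the logarithm of the ratio is a weighted count, and its exponential moment reduces to a first moment by the argument of Khas'minskii~\cite{Kh59}. A moment ratio is also bounded through the interlacing of two renewals in~\cite{BL25}, for the random walk pinning model. The final passage from a moment bound to the free energy is standard; our version is close to that of~\cite{LS17}.

\smallskip
\noindent{\bf 3.} Under \eqref{eq:power} with $\ha\in(1,2)$, \cite[Conjecture 2.11]{CCP} predicts a critical point shift for all $\gb>0$ as soon as $\ga>1-1/\ha$. The Weinrib--Halperin criterion~\cite{WH83} predicts relevance for $\ga>(\ha-1)/2$. Both thresholds are below $1/2$, so Theorem~\ref{thm:irr} disproves both predictions for this model. We do not address the case $\ga=1/2$, nor the shift of the critical point when $\ga>1/2$.

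\section{Proof of the annealed results}\label{sec:ann}

Write $e^{\gb\go_x\gd_x}=1+z\go_x\gd_x$ and expand the product over $x$. The renewal property of $\tau$ gives
\begin{equation}\label{eq:exp}
Z_{n,\gb,h}=\sum_{k\ge0}\ \sum_{0=x_0<\dots<x_k\le n}\ \Big(\prod_{i=1}^k z\,u_h(x_i-x_{i-1})\,\go_{x_i}\Big)\,u_h(n-x_k).
\end{equation}
We set $g(\gl)=\bE[1\wedge\gl\tau_1]$. By \eqref{eq:K}, as $\gl\searrow0$,
\begin{equation}\label{eq:g}
g(\gl)=\gl^{(\ga\wedge1)+o(1)},\qquad\text{and}\qquad g(\gl)\asymp\gl^\ga\ \text{ if }\ga<1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:ann}]
For $h<0$ and $\gl\ge0$, let
\[
\Phi(h,\gl)=z\sum_{n\ge1}e^{-\gl n}u_h(n)\hu(n)=z\sum_{j\ge1}e^{hj}\,\bE\big[\hu(\tau_j)e^{-\gl\tau_j}\big].
\]
This function is continuous, strictly increasing in $h$ and strictly decreasing in $\gl$. Since $a\le\hu\le1$, the value $\Phi(h,0)$ lies between $az/(e^{-h}-1)$ and $z/(e^{-h}-1)$. Thus $\Phi(h,0)=1$ has a unique solution $h_*$, and $h_*\in[-\gb,0)$. Averaging \eqref{eq:exp} gives
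\[
\sum_{n\ge0}e^{-\gl n}\,\hE Z_{n,\gb,h}=\Big(\sum_{n\ge0}e^{-\gl n}u_h(n)\Big)\sum_{k\ge0}\Phi(h,\gl)^k ,
\]
which is finite if and only if $\Phi(h,\gl)<1$. Also $F^a\ge0$, because $Z_{n,\gb,h}\ge e^hK(n)$. Hence $F^a(\gb,h)=0$ for $h\le h_*$, while for $h\in(h_*,0)$ the free energy $F^a(\gb,h)$ is the positive root $\gl$ of $\Phi(h,\gl)=1$. In particular $h_c^a=h_*$, and $Q$ has total mass $1$.

For $h\in(h_*,h_*/2]$ and $\gl=F^a(\gb,h)$, we obtain
\[
h-h_*\asymp\Phi(h,0)-\Phi(h_*,0)=\Phi(h,0)-\Phi(h,\gl)=z\sum_{j\ge1}e^{hj}\,\bE\big[\hu(\tau_j)(1-e^{-\gl\tau_j})\big]\asymp g(\gl).
\]
The last step uses $g(\gl)/2\le\bE[1-e^{-\gl\tau_j}]\le jg(\gl)$. The exponent now follows from \eqref{eq:g}.
\end{proof}

\section{Proof of the quenched results}\label{sec:que}

\subsection{Existence of the free energy}\label{sec:exist}

Let $\hP_s$ be the law of the stationary version of $\htau$. It is mixing, since $\htau$ is aperiodic. With $\theta$ the shift, we have
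\[
Z_{m+n}(\go)\ge Z_m(\go)Z_n(\theta^m\go),\qquad e^hK(n)\le Z_n\le e^{(|h|+\gb)n}.
\]
Kingman's theorem~\cite{Ki73}, applied along multiples of $n_0$ and extended to all $n$ by these inequalities, shows that $n^{-1}\log Z_n$ converges $\hP_s$-a.s.\ and in $L^1$ to a constant $F\ge0$. By superadditivity,
\begin{equation}\label{eq:super}
nF(\gb,h)\ge\hE_s\log Z_{n,\gb,h},\qquad n\ge n_0.
\end{equation}
Since $\hP=\hP_s(\,\cdot\mid\go_0=1)$ and $\hP_s(\go_0=1)=1/\hmu$, the convergence also holds under $\hP$.

The function $F$ is non-decreasing and $1$-Lipschitz in $h$. The logarithm of the partition function is convex and non-decreasing in the potentials $h+\gb\go_x$, so $\hE\log Z_{n,\gb,h}\ge\log Z_{n,0,h+a\gb}$. By Proposition~\ref{pr:facts}(i), this yields $h_c(\gb)\le-a\gb$. Moreover $Z_{n,\gb,-\gb}\le1$. Therefore, for $\gb>0$,
\begin{equation}\label{eq:hc}
-\gb\le h_c(\gb)<0,\qquad F(\gb,h_c(\gb))=0.
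\end{equation}

\subsection{Smoothing inequality}

We need two lemmas. The first says that, at the critical point, a small power of the partition function grows at most linearly.

\begin{lemma}\label{lem:frac}
Let $\gamma=1/(2+\ga)$. If $F(\gb,h)=0$, then $\hE[Z_{n,\gb,h}^\gamma]\le Cn$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
Fix $y>0$ such that $p:=\hP(Z_n\ge y)>0$, and let $S_j=\htau_{2nj}$ for $j\ge1$. The variables $Z_n(\theta^{S_j}\go)$ depend on disjoint sets of increments of $\htau$, so they are i.i.d.\ copies of $Z_n$. Let $j_1<j_2<\dots$ be the indices for which they are at least $y$, and put $N_0=0$ and $N_k=S_{j_k}+n$. By the law of large numbers, $N_k/k\to2n\hmu/p$ almost surely.

Keep only the trajectories that jump directly from $N_{i-1}$ to $S_{j_i}$ for each $i\le k$. These jumps have lengths $\ell_i\ge n$, with $\sum_{i\le k}\ell_i\le N_k$. By \eqref{eq:K} and the inequality of arithmetic and geometric means,
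\[
Z_{N_k}\ge\prod_{i=1}^k\big(e^hK(\ell_i)\,y\big)\ge\big(c\,y\,(N_k/k)^{-(1+\ga)}\big)^k ,
\]
where $c$ depends only on $h$ and $K$. Since $F(\gb,h)=0$, we have $k^{-1}\log Z_{N_k}\to0$, and so $cy(2n\hmu/p)^{-(1+\ga)}\le1$. Thus $\hP(Z_n\ge y)\le Cn\,y^{-1/(1+\ga)}$ for all $y>0$. It remains to integrate this tail, using $\gamma<1/(1+\ga)$.
\end{proof}

The second lemma says that contacts at sites with the pattern $101$ are at least a fixed fraction of the rewarded contacts. Let
\[
\cE_x=\{(\go_{x-1},\go_x,\go_{x+1})=(1,0,1)\},\qquad c_0=\hK(2)/(1+M)^2 .
\]

\begin{lemma}\label{lem:local}
For $1\le x\le n$, the contact probability $\pi_x=\bP_{n,\gb,h}(x\in\tau)$ satisfies
\[
\hE[\pi_x\ind_{\cE_x}]\ge c_0\,e^{-6\gb}\,\hE[\pi_x\go_x].
\]
\end{lemma}

\begin{proof}
Condition on $(\go_y)_{|y-x|\ge2}$. Changing the three remaining coordinates multiplies each Boltzmann weight by a factor in $[e^{-3\gb},e^{3\gb}]$, hence $\pi_x$ by a factor in $[e^{-6\gb},e^{6\gb}]$. It is therefore enough to show that the ratio of the conditional probabilities of $\cE_x$ and $\{\go_x=1\}$ is at least $c_0$. Let $x-1-i$ and $x+1+j$ be the nearest points of $\htau$ on either side of $[x-1,x+1]$. The ratio equals
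\[
\frac{\hK(i)}{\hK(i+1)+\hK(i)\hK(1)}\cdot\hK(2)\cdot\frac{\hK(j)}{\hK(j+1)+\hK(1)\hK(j)},
\]
where the first fraction is replaced by $1/\hK(1)$ if $x=1$. By \eqref{eq:H}, this is at least $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Write $h_c=h_c(\gb)$. In Steps 1--3 we show that, for small $s>0$,
\begin{equation}\label{eq:beta}
F(\gb+s,h_c)\le Cs^2 .
\end{equation}
Put $c_1=c_0e^{-6(\gb+1)}$ and $\gep=2s/(\gb c_1)$, and assume $s,\gep\le1$. Fix $n\ge n_0$ and let $\pi_x=\bP_{n,\gb+s,h_c}(x\in\tau)$.

\smallskip
\noindent{\bf Step 1. Sprinkling.} Let $D$ be the set of odd sites or the set of even sites of $\{1,\dots,n\}$, chosen so that
\begin{equation}\label{eq:D}
\sum_{x\in D}\hE[\pi_x\go_x]\ge\frac12\sum_{x=1}^n\hE[\pi_x\go_x].
\end{equation}
Let $\cS=\{x\in D\colon\go_{x-1}=\go_{x+1}=1\}$. We obtain $\go'$ from $\go$ by setting each coordinate in $\cS$ to $1$ with probability $\gep$, independently. From now on $\hE$ includes this extra randomness.

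\smallskip
\noindent{\bf Step 2. The gain.} The function $V\mapsto\log\bE[e^{\sum_{x\le n}V_x\gd_x}\gd_n]$ is convex, and its gradient at $V_x=h_c+(\gb+s)\go_x$ is $(\pi_x)$. Hence
\[
\log Z_{n,\gb,h_c}(\go')\ge\log Z_{n,\gb+s,h_c}(\go)+\sum_{x=1}^n\pi_x\big[\gb(\go'_x-\go_x)-s\go_x\big].
\]
The last sum has expectation $\gb\gep\sum_{x\in D}\hE[\pi_x\ind_{\cE_x}]-s\sum_{x=1}^n\hE[\pi_x\go_x]$. This is non-negative by Lemma~\ref{lem:local} (applied at $\gb+s$), \eqref{eq:D} and the choice of $\gep$. Thus
\begin{equation}\label{eq:gain}
\hE\log Z_{n,\gb+s,h_c}(\go)\le\hE\log Z_{n,\gb,h_c}(\go').
\end{equation}

\smallskip
\noindent{\bf Step 3. The cost.} Let $\cG$ be generated by $\cS$ and $(\go_x)_{x\notin\cS}$. Note that $\cS$ is determined by the coordinates outside $D$. The probability of a configuration is a product over its gaps, and a site $x\in\cS$ contributes $\hK(1)^2$ or $\hK(2)$ according to whether $\go_x$ is $1$ or $0$. Given $\cG$, the variables $(\go_x)_{x\in\cS}$ are therefore i.i.d.\ Bernoulli with parameter
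\[
p=\hK(1)^2/\big(\hK(1)^2+\hK(2)\big)\in(0,1),
\]
and the variables $(\go'_x)_{x\in\cS}$ are i.i.d.\ Bernoulli with parameter $p'=p+\gep(1-p)$. The relative entropy $H(\nu'|\nu)$ of the second law with respect to the first is at most $|\cS|(p'-p)^2/(p(1-p))\le n\gep^2/p$. Apply the entropy inequality $\nu'(f)\le H(\nu'|\nu)+\log\nu(e^f)$ to $f=\gamma\log Z_{n,\gb,h_c}$, and average over $\cG$ using Jensen's inequality. This gives
\[
\gamma\,\hE\log Z_{n,\gb,h_c}(\go')\le n\gep^2/p+\log\hE\big[Z_{n,\gb,h_c}(\go)^\gamma\big]\le n\gep^2/p+\log(Cn),
\]
by Lemma~\ref{lem:frac} and \eqref{eq:hc}. Together with \eqref{eq:gain}, letting $n\to\infty$, this proves \eqref{eq:beta}.

\smallskip
\noindent{\bf Step 4. From $\gb$ to $h$.} For $\gl\in(0,1]$, Jensen's inequality gives $Z_{n,\gb,\gl h_c}\le(Z_{n,\gb/\gl,h_c})^\gl$. Since $h_c<0$, for small $t>0$ we may take $\gl=1-t/|h_c|$, so that $\gl h_c=h_c+t$. By \eqref{eq:beta},
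\[
F(\gb,h_c+t)\le F(\gb/\gl,h_c)\le C\Big(\frac{\gb t}{|h_c|-t}\Big)^2\le Ct^2 .
\]
The bound $F(\gb,h_c+t)\le t$ covers the remaining values of $t\le1$, after increasing $C$.
\end{proof}

\subsection{Irrelevance}

Assume $\ga<1/2$. Let $\gs$ and $\gs'$ be independent renewals started at $0$, with the inter-arrival law $Q$ of \eqref{eq:Q}. We denote their law by $\bP$ as well. For a finite set $I=\{0=x_0<\dots<x_k\}$, let
\[
\hU(I)=\hP(I\subseteq\htau)=\prod_{i=1}^k\hu(x_i-x_{i-1}).
\]
Our aim is to bound the second moment of
\begin{equation}\label{eq:W}
\begin{aligned}
W_{k,n}&=\sum_{0=x_0<\dots<x_k\le n}\ \prod_{i=1}^kz\,u_{h_c^a}(x_i-x_{i-1})\,\go_{x_i}\\
&=\bE\bigg[\frac{\ind_{\{I\subseteq\htau\cup\{0\}\}}}{\hU(I)}\,\ind_{\{\gs_k\le n\}}\bigg],\qquad I=\{\gs_0,\dots,\gs_k\}.
\end{aligned}
\end{equation}

The first lemma controls the correlations of the environment. By Proposition~\ref{pr:facts}(ii) and $\hu\ge a$, the numbers
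\[
d_m=\log\hu(m)-\log\hu(m-1),\quad m\in\bbN,\qquad\text{satisfy}\qquad B:=\sum_{m\ge1}|d_m|<\infty .
\]
For $I\subseteq\bbN_0$ containing $0$, let $H_m(I)$ be the set of points of $I\setminus\{0\}$ whose predecessor in $I$ is at distance at least $m$. For $J\subseteq\bbN_0$, define
\[
Y_m(I,J)=\#\{x\in H_m(I)\colon J\cap(x-m,x]\ne\emptyset\},\qquad A(I,J)=\sum_{m\ge1}|d_m|\,Y_m(I,J).
\]

\begin{lemma}\label{lem:dec}
If $I,J\subseteq\bbN_0$ are finite and contain $0$, then
\begin{equation}\label{eq:dec}
\frac{\hU(I\cup J)}{\hU(I)\hU(J)}\le e^{A(I,J)+A(J,I)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\log\hu(\ell)=\sum_{m\le\ell}d_m$, we have the identity $\log\hU(I)=\sum_md_m|H_m(I)|$. It is thus enough to check that
\[
0\le|H_m(I)|+|H_m(J)|-|H_m(I\cup J)|\le Y_m(I,J)+Y_m(J,I).
\]
The lower bound holds because $H_m(I\cup J)\subseteq H_m(I)\cup H_m(J)$. For the upper bound, a point of $H_m(I)$ not counted by $Y_m(I,J)$ belongs to $H_m(I\cup J)$ and to $I\setminus J$. Likewise, a point of $H_m(J)$ not counted by $Y_m(J,I)$ belongs to $H_m(I\cup J)$ and to $J\setminus I$. These two families of points are disjoint.
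\end{proof}

The second lemma shows that $\gs$ is sparse, uniformly in $\gb$. For $x\in\bbZ$, put
\[
v(x)=\bP(x\in\gs),\qquad w_m(x)=\bP\big(\gs\cap(x-m,x]\ne\emptyset\big).
\]

\begin{lemma}\label{lem:sparse}
There is a constant $C$, independent of $\gb>0$, such that for all $m\in\bbN$,
\begin{equation}\label{eq:sparse}
\sum_{x\ge1}v(x)^2\le C\gb^2,\qquad\sum_{x\in\bbZ}w_m(x)^2\le Cm .
\end{equation}
Moreover, $\bP(\gs_k>n)\le C(\gb)\,k\,n^{-\ga}$ for all $k,n\in\bbN$.
\end{lemma}

\begin{proof}
We compare $\gs$ with a thinning of $\tau$. Let $q=1-e^{h_c^a}\in(0,\gb]$, and let $\rho\subseteq\tau$ be obtained by keeping $0$ and keeping each other point independently with probability $q$. Then $\rho$ is a renewal with inter-arrival law $Q_0(n)=\frac{q}{1-q}u_{h_c^a}(n)$. Its mass function $v_0$ satisfies $v_0(x)=q\,\bP(x\in\tau)$ for $x\ge1$. The laws $Q$ and $Q_0$ are probabilities and $Q$ is proportional to $\hu\,Q_0$, so
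\begin{equation}\label{eq:QQ}
aQ_0\le Q\le Q_0/a .
\end{equation}
The increment $\rho_1$ is a sum of a geometric number, of mean $1/q$, of increments of $\tau$. As $x\mapsto1\wedge(x/n)$ is subadditive, we get $\bP(\gs_k>n)\le k\,\bE[1\wedge(\gs_1/n)]\le k\,g(1/n)/(aq)$. With \eqref{eq:g}, this is the last claim.

Let $\psi$, $\phi$, $\phi_0$ be the generating functions of $K$, $Q$, $Q_0$. By Proposition~\ref{pr:facts}(iv), on the open unit disc $1-\psi$ takes values in the sector $\Gamma=\{\xi\colon|\xi|\le C_1\re\xi\}$. This sector is a convex cone, contains $1$ and is stable under inversion. Since
\[
\frac1{1-\phi_0}=1-q+\frac q{1-\psi},
\]
the function $1-\phi_0$ also takes values in $\Gamma$. Using \eqref{eq:QQ} and $\re(1-\zeta^n)\ge0$ for $|\zeta|<1$, we find
\[
|1-\phi|\ge\re(1-\phi)\ge a\re(1-\phi_0)\ge(a/C_1)\,|1-\phi_0| .
\]
Now $1/(1-\phi)$ and $1/(1-\phi_0)$ are the generating functions of $v$ and $v_0$. Parseval's identity on circles of radius tending to $1$ gives $\|v*f\|_2\le(C_1/a)\|v_0*f\|_2$ for every summable $f\ge0$ on $\bbN_0$. Consequently,
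\begin{equation}\label{eq:comp}
\|v*f\|_2\le C_1a^{-2}\,\|v_0*f_0\|_2\qquad\text{whenever }0\le f\le f_0/a .
\end{equation}

First take $f=Q$ and $f_0=Q_0$. The renewal equation and Proposition~\ref{pr:facts}(iii) give
\[
\sum_{x\ge1}v(x)^2\le Cq^2\sum_{x\ge1}\bP(x\in\tau)^2\le C\gb^2 .
\]
Next take $f(y)=\bP(\gs_1>y)\ind_{\{0\le y<m\}}$, and the analogous $f_0$ for $\rho$. Decomposing on the last renewal point in $[0,x]$ shows that $v*f=w_m$ and
\[
v_0*f_0(x)=\bP\big(\rho\cap(x-m,x]\ne\emptyset\big)\le\bP\big(\tau\cap(x-m,x]\ne\emptyset\big)=\sum_{y=0}^{m-1}\bP(x-y\in\tau)\bP(\tau_1>y).
\]
This vanishes for $x<0$ and is at most $1$. For $x\ge2m$ it is at most $C(m/x)^{1-\ga}$, by Proposition~\ref{pr:facts}(iii). Since $\ga<1/2$, the sum of its squares is at most $Cm$, and \eqref{eq:comp} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
If $\gb$ is small enough, then $\hE[W_{k,n}^2]\le2$ for all $k,n\in\bbN$.
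\end{lemma}

\begin{proof}
The quantity $A(I,J)$ can only increase when the initial segments $I,J$ are replaced by $\gs,\gs'$. By \eqref{eq:W}, Lemma~\ref{lem:dec} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:red}
\hE[W_{k,n}^2]\le\bE\big[e^{A(\gs,\gs')+A(\gs',\gs)}\big]\le\bE\big[e^{2A(\gs,\gs')}\big].
\end{equation}

\smallskip
\noindent{\bf Step 1. First moment.} Let $r\in\bbN_0$ and $Y_m=Y_m(\gs,r+\gs')$. By \eqref{eq:sparse},
\[
\bE Y_m\le\sum_{x\ge1}v(x)\,w_m(x-r)\le C\gb\sqrt m .
\]
On the other hand, the intervals $[x,x+m)$ attached to the points $x$ counted by $Y_m$ are disjoint. If $y$ is in one of them, then both $\gs$ and $r+\gs'$ meet $(y-2m,y]$. Hence
\[
m\,\bE Y_m\le\sum_{y\in\bbZ}w_{2m}(y)\,w_{2m}(y-r)\le Cm .
\]
Since $B<\infty$, dominated convergence gives
\begin{equation}\label{eq:eta}
\eta:=\sup_{r\ge0}\bE A(\gs,r+\gs')\le C\sum_{m\ge1}|d_m|\,\big(1\wedge\gb\sqrt m\big)\longrightarrow0\qquad\text{as }\gb\searrow0 .
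\end{equation}

\smallskip
\noindent{\bf Step 2. Exponential moment.} Write $A(\gs,\gs')=\sum_{x\ge1}A_x$, where
\[
A_x=\sum_{m\ge1}|d_m|\,\ind_{\{x\in H_m(\gs),\ \gs'\cap(x-m,x]\ne\emptyset\}}\in[0,B].
\]
The variable $A_x$ vanishes unless $x\in\gs$. It is measurable for the $\sigma$-field $\cF_x$ generated by $\gs\cap[0,x]$ and $\gs'\cap[0,x]$. If $x\in\gs$ and $x<y\in H_m(\gs)$, then $(y-m,y]\subseteq(x,\infty)$, so the points of $\gs'$ in $[0,x]$ do not affect $A_y$. Conditioning also on the first point $x+r$ of $\gs'$ after $x$, the renewal property gives
\[
\bE\Big[\sum_{y>x}A_y\ \Big|\ \cF_x\Big]\le\eta\qquad\text{on }\{x\in\gs\}.
\]
By induction, $\bE\sum_{x_1<\dots<x_j}A_{x_1}\cdots A_{x_j}\le\eta^j$. With $\kappa=2e^{2B}$ we have $e^{2A_x}\le1+\kappa A_x$, and so
\[
\bE\big[e^{2A(\gs,\gs')}\big]\le\bE\prod_{x\ge1}(1+\kappa A_x)\le\sum_{j\ge0}(\kappa\eta)^j .
\]
By \eqref{eq:eta}, this is at most $2$ for small $\gb$. We conclude with \eqref{eq:red}.
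\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Fix $\gb$ as in Lemma~\ref{lem:second}; constants may now depend on $\gb$. Let $n$ be large and $k=\lfloor c_2n^\ga\rfloor$. By Lemma~\ref{lem:sparse}, we may choose $c_2>0$ so that $\hE W_{k,n}=\bP(\gs_k\le n)\ge1/2$. Then $\hE[W_{k,n}\ind_{\{W_{k,n}\ge1/4\}}]\ge1/4$, and the Cauchy--Schwarz inequality with Lemma~\ref{lem:second} gives
\[
\hP_s(W_{k,n}\ge1/4)\ge\hmu^{-1}\,\hP(W_{k,n}\ge1/4)\ge1/(32\hmu).
\]
Let $\gep>0$. In the expansion \eqref{eq:exp} of $Z_{2n,\gb,h_c^a+\gep}$, keep the term of order $0$ and the terms of order $k$ with $x_k\le n$. We have $u_{h_c^a+\gep}(\ell)\ge e^\gep u_{h_c^a}(\ell)\ge e^{h_c^a}K(\ell)$ for $\ell\ge1$. Hence, for every $\go$,
\[
Z_{2n,\gb,h_c^a+\gep}\ge c\,n^{-(1+\ga)}\big(1+e^{\gep k}\,W_{k,n}\big).
\]
By \eqref{eq:super},
\[
2n\,F(\gb,h_c^a+\gep)\ge\frac{\gep k-\log4}{32\hmu}-C\log n .
\]
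Take $n=\lceil(\gep^{-1}\log^2\gep)^{1/\ga}\rceil$. Then $\gep k\asymp\log^2\gep$ while $\log n\asymp|\log\gep|$, so the right-hand side exceeds $1$ for small $\gep$. We obtain
\[
c\,\big(\gep/\log^2\gep\big)^{1/\ga}\le F(\gb,h_c^a+\gep)\le F^a(\gb,h_c^a+\gep)=\gep^{1/\ga+o(1)},
\]
where the last equality is Proposition~\ref{pr:ann}. Since $h_c\ge h_c^a$, both claims follow.
\end{proof}

\appendix

\section{Results on renewals and homogeneous pinning}

\begin{proposition}\label{pr:facts}
Assume \eqref{eq:K} and \eqref{eq:H}.
\begin{itemize}
\item[(i)] $F(0,h)>0$ for every $h>0$.
\item[(ii)] $\hu(n)\to1/\hmu$, and $\sum_{n\ge1}|\hu(n)-\hu(n-1)|<\infty$.
\item[(iii)] If $\ga<1$, then $\bP(n\in\tau)\le Cn^{\ga-1}$ for all $n\in\bbN$.
\item[(iv)] If $\ga<1$ and $\psi(\zeta)=\bE[\zeta^{\tau_1}]$, there is $C_1\ge1$ such that $|1-\psi(\zeta)|\le C_1\re(1-\psi(\zeta))$ for all $|\zeta|\le1$.
\end{itemize}
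\end{proposition}

\begin{proof}
Item (i) is part of~\cite[Theorem 2.1]{Gi07}, and (iii) follows from~\cite[Theorem B]{Do97}.

Item (ii) goes back to~\cite{EFP49}. Indeed, the increments of $\hu$, with $\hu(-1)=0$, have generating function $1/R$, where $R(\zeta)=\sum_{n\ge0}\hP(\htau_1>n)\zeta^n$. This series converges absolutely on the closed unit disc. It has no zero there, since $R(1)=\hmu$ and $R(\zeta)=(1-\hE\zeta^{\htau_1})/(1-\zeta)$ otherwise, with $\hK(1)>0$. By Wiener's lemma, the coefficients of $1/R$ are absolutely summable, and their sum is $1/\hmu$.

For (iv), let $t\ne0$ be small. Then $|1-\psi(e^{it})|\le2g(|t|)\le C|t|^\ga$, while
\[
\re(1-\psi(e^{it}))\ge(1-\cos1)\,\bP(1\le|t|\tau_1\le2)\ge c|t|^\ga .
\]
Away from $\zeta=1$ on the unit circle, $\re(1-\psi)$ is continuous and positive by aperiodicity. This proves (iv) on the circle. It extends to the disc because $|1-\psi|-C_1\re(1-\psi)$ is subharmonic.
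\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKW09} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel, On Bernoulli decompositions for random variables, concentration bounds, and spectral localization, \emph{Probab. Theory Related Fields} 143 (2009), 219--238.

\bibitem{AG91} M.~Aizenman and G.~Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{A08} K.~S.~Alexander, The effect of disorder on polymer depinning transitions, \emph{Comm. Math. Phys.} 279 (2008), 117--146.

\bibitem{B13} Q.~Berger, Comments on the influence of disorder for pinning model in correlated Gaussian environment, \emph{ALEA} 10 (2013), 953--977.

\bibitem{BL25} Q.~Berger and H.~Lacoin, The random walk pinning model I: lower bounds on the free energy and disorder irrelevance, arXiv:2509.08789.

\bibitem{CdH13} F.~Caravenna and F.~den Hollander, A general smoothing inequality for disordered polymers, \emph{Electron. Commun. Probab.} 18 (2013); arXiv:1306.3449.

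\bibitem{CCP} D.~Cheliotis, Y.~Chino and J.~Poisat, The random pinning model with correlated disorder given by a renewal set, \emph{Ann. H. Lebesgue} 2 (2019), 281--329; arXiv:1709.06899.

\bibitem{Do97} R.~A.~Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, \emph{Probab. Theory Related Fields} 107 (1997), 451--465.

\bibitem{EFP49} P.~Erd\H{o}s, W.~Feller and H.~Pollard, A property of power series with positive coefficients, \emph{Bull. Amer. Math. Soc.} 55 (1949), 201--204.

\bibitem{Gi07} G.~Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{Gi11} G.~Giacomin, \emph{Disorder and Critical Phenomena Through Basic Probability Models}, Lecture Notes in Math. 2025, Springer, 2011.

\bibitem{GLZ26} G.~Giacomin, A.~Legrand and M.~Zamparo, The localized phase of pinning models with correlated Gaussian disorder, arXiv:2604.01137.

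\bibitem{GT06} G.~Giacomin and F.~L.~Toninelli, Smoothing effect of quenched disorder on polymer depinning transitions, \emph{Comm. Math. Phys.} 266 (2006), 1--16.

\bibitem{GZ25} G.~Giacomin and M.~Zamparo, Pinning models with contact number constraint: the effect of disorder, arXiv:2507.10707.

\bibitem{H74} A.~B.~Harris, Effect of random defects on the critical behaviour of Ising models, \emph{J. Phys. C} 7 (1974), 1671--1692.

\bibitem{Kh59} R.~Z.~Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{Ki73} J.~F.~C.~Kingman, Subadditive ergodic theory, \emph{Ann. Probab.} 1 (1973), 883--909.

\bibitem{L10} H.~Lacoin, The martingale approach to disorder irrelevance for pinning models, \emph{Electron. Commun. Probab.} 15 (2010), 418--427.

\bibitem{LS17} H.~Lacoin and J.~Sohier, Disorder relevance without Harris criterion: the case of pinning model with $\gamma$-stable environment, \emph{Electron. J. Probab.} 22 (2017); arXiv:1610.06786.

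\bibitem{SWW26} J.~Song, M.~Wang and R.~Wei, Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime, arXiv:2609.03607.

\bibitem{T08} F.~L.~Toninelli, A replica-coupling approach to disordered pinning models, \emph{Comm. Math. Phys.} 280 (2008), 389--401.

\bibitem{WH83} A.~Weinrib and B.~I.~Halperin, Critical phenomena in systems with long-range-correlated quenched disorder, \emph{Phys. Rev. B} 27 (1983), 413--427.

\end{thebibliography}

\end{document}
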